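\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rank}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbF}{\mathbb F}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bx}{\mathbf x}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\Mb}{\overline M}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title{Super coinvariants in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
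\maketitle

\begin{abstract}
The coinvariant algebra of the symmetric group $\fS_n$ has the same Hilbert series over every field. Its analogue with a second, anticommuting, set of variables is the super coinvariant algebra. Rhoades and Wilson proved that in characteristic zero the Hilbert series of this algebra is given by ordered $q$-Stirling numbers. We determine all fields over which their formula is valid. In characteristic $p>0$ it holds exactly when $p>n$, or $p=n-1$, or $(n,p)=(5,2)$. Equivalently, we find all torsion primes of the super coinvariant algebra over the integers. We also compute the Hilbert series when $p=n$.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $\bbZ$ denotes the integers, $\bbF_p$ the field with $p$ elements, and $\fS_n$ the group of permutations of $[n]=\{1,\ldots,n\}$. For a variable $q$ we put
$$
[k]_q=1+q+\cdots+q^{k-1}\qquad\text{and}\qquad [k]_q!=[1]_q[2]_q\cdots[k]_q.
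$$
The elementary symmetric polynomials and the power sums in $\bx=(x_1,\ldots,x_n)$ will be written $e_j$ and
$$
\pi_j=x_1^j+\cdots+x_n^j,
$$
since the letter $p$ is reserved for a characteristic. We abbreviate the list $e_1,\ldots,e_n$ to $\bfe$.

\subsection{Ordered $q$-Stirling numbers and super coinvariants}

This paper decides to what extent the size of the super coinvariant algebra depends on the ground field. We first define the polynomials and the algebra involved.

\begin{defn}
The {\em ordered $q$-Stirling numbers of the second kind} are given by $S^o[0,k]=\delta_{0,k}$, by $S^o[n,k]=0$ for $k<0$, and otherwise by
\begin{equation}\label{rec}
S^o[n,k]=[k]_q\bigl(S^o[n-1,k]+S^o[n-1,k-1]\bigr).
\end{equation}
The value at $q=1$, written $S^o(n,k)$, is the number of surjections $[n]\to[k]$.
\end{defn}

For a commutative ring $K$, let $\Omega_n(K)$ be the tensor product of $K[\bx]$ with the exterior algebra on $\theta_1,\ldots,\theta_n$. This is the algebra of polynomial differential forms, with $\theta_i=dx_i$. For $T\subseteq[n]$ we let $x_T$ and $\theta_T$ be the products of the variables indexed by $T$, in increasing order.

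\begin{defn}
The {\em super coinvariant algebra over $K$} is
$$
\SR_n(K)=\Omega_n(K)/\spn{e_1,\ldots,e_n,\ de_1,\ldots,de_n}.
$$
Its part of $\theta$-degree $n-k$ is denoted $\SR_{n,k}(K)$. The unqualified word ``degree'' will mean degree in $\bx$. In Hilbert series, $q$ records the degree and $z$ the $\theta$-degree.
\end{defn}

Thus $\SR_n(K)$ is the algebra of K\"ahler forms of the coinvariant algebra $K[\bx]/\spn{\bfe}$. Over a field of characteristic other than $2$, Solomon's argument~\cite{sol} shows that it is also the quotient of $\Omega_n(K)$ by the ideal generated by all $\fS_n$-invariants without constant term.

\subsection{Existing literature}

The coinvariant algebra is a free $K$-module with Hilbert series $[n]_q!$ for every $K$. The monomial basis which shows this goes back to Artin~\cite{art}. For the super coinvariant algebra, N.~Bergeron, Colmenarejo, Li, Machacek, Sulzgruber, and Zabrocki conjectured (see~\cite{zab}) that
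\begin{equation}\label{RW}
\Hilb(\SR_n(K);q,z)=\sum_{k=1}^n S^o[n,k]\,z^{n-k}
\end{equation}
when $K=\bbQ$. Rhoades and Wilson~\cite{RW} proved this. A monomial basis was proposed by Sagan and Swanson~\cite{SS} and established by Angarone, Commins, Karn, Murai, and Rhoades~\cite{ACKMR}. Murai, Rhoades, and Wilson~\cite{MRW} then found the bigraded character. Type $B$ and wreath products were treated by Bhattacharya~\cite{bha} and by Bhattacharya and Rhoades~\cite{BR}.

All of these papers work in characteristic zero. Rhoades and Wilson~\cite{RW:GL} recently took up the modular theory and computed the Hilbert series for the groups lying between a finite special linear group and the corresponding general linear group. For the symmetric group itself it has, to our knowledge, remained open in which positive characteristics~\eqref{RW} is true. That there is something to decide can be seen from the smallest case.

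\begin{exa}
For $n=2$ we can eliminate $x_2=-x_1$ and $\theta_2=-\theta_1$. The relations which remain are $x_1^2=0$ and $2x_1\theta_1=0$. So $\SR_2(\bbZ)$ has $2$-torsion and~\eqref{RW} fails over $\bbF_2$.
\end{exa}

\subsection{Summary of results}

Our main theorem answers the question for every $n$ and every field.

\begin{thm}\label{main}
Let $n\ge1$ and let $K$ be a field of characteristic $p>0$. Then~\eqref{RW} holds if and only if
$$
p>n,\qquad\text{or}\qquad p=n-1,\qquad\text{or}\qquad (n,p)=(5,2).
$$
\end{thm}

The abelian group $\SR_n(\bbZ)$ is finitely generated and $\SR_n(K)=\SR_n(\bbZ)\otimes K$. So in each bidegree the dimension over $K$ is at least the dimension over $\bbQ$, with equality exactly when there is no $p$-torsion. Hence the theorem can be restated as follows.

\begin{cor}\label{tors}
The group $\SR_n(\bbZ)$ has an element of prime order $p$ if and only if $p\le n$, $p\ne n-1$, and $(n,p)\ne(5,2)$.
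\end{cor}

For small $n$ the torsion primes are these.
$$
\begin{array}{c|ccccccc}
n&2&3&4&5&6&7&8\\ \hline
p&\ 2\ &\ 3\ &\ 2\ &\ 3,5\ &\ 2,3\ &\ 2,3,5,7\ &\ 2,3,5
\end{array}
$$

In Section~\ref{free} we divide by the $de_j$ but not yet by the $e_j$. We show that the part of $\theta$-degree $n-k$ is then a free module over a polynomial ring in $k$ new operators, with a basis counted by $S^o[n,k]$. This settles the case $p>n$ without using the theorem of Rhoades and Wilson, and it gives the Hilbert series for $p=n$. In Section~\ref{bad} we produce all the torsion claimed in Corollary~\ref{tors} by following a single modular composition factor. Section~\ref{good} treats $p=n-1$ and $(n,p)=(5,2)$. Some questions are collected in Section~\ref{coq}.

\section{A free module}\label{free}

For $j\ge0$ let
$$
\omega_j=x_1^j\theta_1+\cdots+x_n^j\theta_n.
$$
We have $de_j=\sum_{r=0}^{j-1}(-1)^re_{j-1-r}\,\omega_r$ for every $j\ge1$, where $e_j=0$ for $j>n$. By triangularity, the $de_j$ and the $\omega_j$ generate the same ideal. In this section we describe the quotient by this ideal.

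\subsection{Two families of operators}

\begin{defn}
Let $M_{n,k}$ be the part of $\theta$-degree $n-k$ of $\Omega_n(\bbZ)/\spn{\omega_0,\omega_1,\ldots}$. We write $M$ for $M_{n,k}$, or for $M_{n,k}\otimes K$ once a field $K$ has been chosen.
\end{defn}

So $\SR_{n,k}(K)=M/\spn{\bfe}M$. Note that $M_{0,0}=\bbZ$, while $M_{n,0}=0$ for $n\ge1$. As a $\bbZ[\bx]$-module, $M$ is generated by the $\theta_T$ with $\#T=n-k$, subject to the relations
\begin{equation}\label{rel}
\sum_{i\notin U}h(x_i)\,\theta_i\theta_U=0\qquad\text{for $\#U=n-k-1$ and $h\in\bbZ[\bx][t]$.}
\end{equation}
It is convenient to let $\fS_n$ act on $M$ by the usual action {\em multiplied by the sign character}.

\begin{lem}\label{ops}
There are commuting $\bbZ[\bx]$-linear operators $f_1,\ldots,f_k$ and $g_1,\ldots,g_{n-k}$ on $M$ such that
$$
f_j\theta_T=e_j(x_i:i\notin T)\,\theta_T\qquad\text{and}\qquad g_j\theta_T=e_j(x_i:i\in T)\,\theta_T.
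$$
They commute with $\fS_n$. If $f_0=g_0=1$ and $F(t)=\sum_{j=0}^k(-1)^jf_jt^{k-j}$, then on $M$ we have
\begin{equation}\label{efg}
e_m=\sum_jf_jg_{m-j}\qquad\text{and}\qquad F(x_i)=0\ \text{ for all $i\in[n]$.}
\end{equation}
\end{lem}

\begin{proof}
The formulas define commuting, equivariant operators on the free module with basis $\{\theta_T\}$, and the first identity in~\eqref{efg} holds there. For $i\notin U$ and $T=U\cup\{i\}$ we have
\begin{align*}
e_j(x_l:l\notin T)&=\sum_{r=0}^j(-x_i)^r\,e_{j-r}(x_l:l\notin U),\\
e_j(x_l:l\in T)&=e_j(x_l:l\in U)+x_i\,e_{j-1}(x_l:l\in U).
\end{align*}
Each right side is a polynomial in $x_i$ whose coefficients do not depend on $i$. So the operators send a relation~\eqref{rel} to another one and therefore act on $M$.

Finally, $F(x_i)\theta_T=h(x_i)\theta_T$ where $h(t)=\prod_{l\notin T}(t-x_l)$. This is clearly zero if $i\notin T$. If $i\in T$, then up to sign it is the only nonzero term of~\eqref{rel} for $U=T-\{i\}$.
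\end{proof}

Multiplying $F(x_i)=0$ by $x_i^j$ and summing over $i$, we see that on $M$
\begin{equation}\label{lin}
\pi_{k+j}-f_1\pi_{k+j-1}+\cdots+(-1)^kf_k\pi_j=0\qquad\text{for $j\ge0$,}
\end{equation}
where $\pi_0=n$.

\subsection{Evaluation at surjections}

To prove linear independence we will evaluate forms at points having exactly $k$ distinct coordinates. Such point sets were used for a different module by Haglund, Rhoades, and Shimozono~\cite{HRS}.

For a form $\eta$ of $\theta$-degree $n-k$, define a polynomial $c(\eta)$ by
$$
\omega_0\omega_1\cdots\omega_{k-1}\,\eta=c(\eta)\,\theta_{[n]}.
$$
The map $c$ is linear over the polynomials, and it is $\fS_n$-equivariant because of our sign convention. Up to sign, $c(\theta_T)$ is the Vandermonde determinant in the $x_i$ with $i\notin T$.

\begin{defn}
Let $L$ be a field containing the coefficient ring and fix distinct $a_1,\ldots,a_k\in L$. For a surjection $\phi:[n]\to[k]$, let $\ev_\phi(\eta)$ be the value of $c(\eta)$ at $x_i=a_{\phi(i)}$. For a set $\Phi$ of surjections, let $\ev_\Phi=(\ev_\phi)_{\phi\in\Phi}$.
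\end{defn}

\begin{lem}\label{ev}
The map $\ev_\Phi:M\to L^\Phi$ is well defined and its image spans $L^\Phi$ over $L$. Under $\ev_\phi$, the operator $f_j$ becomes the scalar $e_j(a_1,\ldots,a_k)$, and $g_j$ becomes $e_j$ of the multiset containing each $a_r$ exactly $\#\phi^{-1}(r)-1$ times.
\end{lem}

\begin{proof}
After the substitution, every $\omega_j$ is a linear combination of the $k$ forms $\sum_{\phi(i)=r}\theta_i$. So a product of $k+1$ of the $\omega_j$ vanishes, and $\ev_\phi$ is well defined. We have $\ev_\phi(\theta_T)\ne0$ exactly when $\phi$ maps the complement of $T$ bijectively onto $[k]$. This gives the formulas for $f_j$ and $g_j$, and shows that $\ev_\phi\neq0$. The span of the image of $\ev_\Phi$ is stable under multiplication by the functions $\phi\mapsto a_{\phi(i)}$, which separate the points of $\Phi$. So it is a coordinate subspace, and hence all of $L^\Phi$.
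\end{proof}

The following observation will be used with this lemma several times.

\begin{lem}\label{test}
Let $B$ be a subring of a field $L$, and let $N$ be a $B$-module generated by $r$ elements. Suppose that some $B$-linear map $N\to L^r$ has an image which spans $L^r$. Then the generators are a basis of $N$ and the map is injective.
\end{lem}

\begin{proof}
The images of the $r$ generators span $L^r$, so they are linearly independent over $L$.
\end{proof}

Let $\bbZ[\bff]=\bbZ[f_1,\ldots,f_k]$ be the polynomial ring with $\deg f_j=j$.

\begin{thm}\label{basis}
The module $M_{n,k}$ is free over $\bbZ[\bff]$. It has a homogeneous basis whose degrees have generating function $S^o[n,k]$.
\end{thm}

\begin{proof}
We construct generators by induction on $n$, and may assume $1\le k\le n$. Let $M'$ be the submodule generated by the $\theta_T$ with $n\in T$. Right multiplication by $\theta_n$ is a surjection $M_{n-1,k}[x_n]\to M'$ which commutes with the $f_j$. Since $F$ is monic of degree $k$ and $F(x_n)=0$, the elements $x_n^r\,b\,\theta_n$ generate $M'$ over $\bbZ[\bff]$. Here $0\le r<k$ and $b$ runs over the basis of $M_{n-1,k}$.

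Setting $\theta_n=0$ identifies $M/M'$ with $M_{n-1,k-1}[x_n]$. If $\tilde f_j$ denotes the operators of $M_{n-1,k-1}$, then $\tilde f_j=f_j-x_n\tilde f_{j-1}$ on this quotient. So each $\tilde f_j$ is a polynomial in $\bff$ and $x_n$. Using $F(x_n)=0$ again, $M/M'$ is generated by the $x_n^r\,b$ with $0\le r<k$ and $b$ in the basis of $M_{n-1,k-1}$.

By~\eqref{rec}, the degrees of all these generators are counted by $S^o[n,k]$. Now let $a_1,\ldots,a_k$ be independent indeterminates, and embed $\bbZ[\bff]$ in $L=\bbQ(a_1,\ldots,a_k)$ by $f_j\mapsto e_j(a_1,\ldots,a_k)$. Lemmas~\ref{ev} and~\ref{test}, with $\Phi$ the set of all $S^o(n,k)$ surjections, show that the generators are a basis.
\end{proof}

\begin{exa}
The basis of $M_{3,2}$ is
$$
\theta_3,\quad x_2\theta_3,\quad x_3\theta_3,\quad x_2x_3\theta_3,\quad \theta_2,\quad x_3\theta_2,
$$
in agreement with $S^o[3,2]=2+3q+q^2$. In general, the monomials which the proof produces are the super Artin monomials of Sagan and Swanson~\cite{SS}.
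\end{exa}

\subsection{Systems of parameters}

From now on $K$ is a field. All subquotients of $M$ that we consider are graded modules over the polynomial ring $A$ generated over $K$ by the $x_i$, $f_j$, and $g_j$. They are finitely generated over $K[\bx]$, and so become finite dimensional modulo $\bfe$.

\begin{lem}\label{CM}
Let $N$ be a graded $A$-module which is free of finite rank over $K[f_1,\ldots,f_m]$. Let $y_1,\ldots,y_m\in A$ be homogeneous of positive degree with $N/\spn{y_1,\ldots,y_m}N$ finite dimensional. Then $y_1,\ldots,y_m$ is an $N$-regular sequence. In particular, if $\deg y_j=j$ for all $j$, then
$$
\dim N/\spn{y_1,\ldots,y_m}N=\rk N.
$$
\end{lem}

\begin{proof}
We may assume $N\neq0$. The sequence $f_1,\ldots,f_m$ is $N$-regular with finite-dimensional quotient, so $N$ is Cohen--Macaulay of dimension $m$. Every homogeneous system of parameters of such a module is a regular sequence~\cite[\S2.1]{BH}. Dividing by a regular element of degree $j$ multiplies the Hilbert series by $1-q^j$, which gives the last statement.
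\end{proof}

We will also need two consequences of Newton's identities:
\begin{equation}\label{newton}
\pi_j\in\spn{e_1,\ldots,e_j}\ \text{ for $j\ge1$},\qquad e_j\in\spn{\pi_1,\ldots,\pi_j}\ \text{ if $j\ne0$ in $K$}.
\end{equation}
The characteristic zero case of part (a) below is the theorem of Rhoades and Wilson~\cite{RW}.

\begin{thm}\label{large}
Let $K$ have characteristic $p$ and let $1\le k\le n$.
\begin{enumerate}
\item[(a)] If $p=0$ or $p>n$, then $\SR_{n,k}(K)$ has Hilbert series $S^o[n,k]$. If $p=0$, it has the same graded character as $M/\spn{\bff}M$.
\item[(b)] If $p=n$, then $\SR_{n,k}(K)$ has Hilbert series $S^o[n,k]\,[n]_q/[k]_q$.
\end{enumerate}
\end{thm}

\begin{proof}
In (a), equations~\eqref{lin} and~\eqref{newton} give $\spn{\bfe}M=\spn{\pi_1,\ldots,\pi_k}M$. So $\pi_1,\ldots,\pi_k$ is $M$-regular by Lemma~\ref{CM}. This sequence has the same degrees as $\bff$, and both sequences commute with $\fS_n$. Hence the two quotients have the same Hilbert series, and the same graded character if $p=0$. Now apply Theorem~\ref{basis}.

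In (b) we have $\pi_0=0$, so~\eqref{lin} shows that $\pi_jM\subseteq\spn{\pi_1,\ldots,\pi_{k-1}}M$ for all $j$. Thus $\spn{\bfe}M=\spn{\pi_1,\ldots,\pi_{k-1},e_n}M$. By Lemma~\ref{CM} we are dividing by a regular sequence, now of degrees $1,\ldots,k-1,n$.
\end{proof}

\section{Torsion}\label{bad}

In this section we show that $\SR_n(\bbZ)$ has $p$-torsion in all the cases listed in Corollary~\ref{tors}. We take $K=\bbF_p$.

\subsection{Composition factors}

We recall some facts from James's book~\cite[Chapters 11, 12, and 14]{jam}. A partition is {\em $p$-regular} if no part occurs $p$ or more times. The simple $K\fS_n$-modules $D^\lambda$ are indexed by the $p$-regular partitions of $n$. They are absolutely simple, and $D^{(n)}$ is trivial. Let $P^\mu$ be the permutation module on the cosets of the Young subgroup of a partition $\mu$. Then $D^\lambda$ is a composition factor of $P^\mu$ if and only if $\lambda$ dominates $\mu$, and it occurs exactly once in $P^\lambda$.

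Given $\lambda$, choose a primitive idempotent $\iota\in K\fS_n$ belonging to $D^\lambda$. The functor $N\mapsto\iota N$ is exact, and $\dim\iota N$ is the multiplicity of $D^\lambda$ in $N$.

\begin{lem}\label{brauer}
Suppose that $\SR_{n,k}(\bbZ)$ has no $p$-torsion. Then $\iota\SR_{n,k}(K)$ has Hilbert series
$$
(1-q)(1-q^2)\cdots(1-q^k)\Hilb(\iota M;q).
$$
Its dimension is the multiplicity of $D^\lambda$ in the permutation module on all surjections $[n]\to[k]$.
\end{lem}

\begin{proof}
Localize $\SR_{n,k}(\bbZ)$ and $M_{n,k}/\spn{\bff}M_{n,k}$ at $p$. In each degree we obtain two lattices, which have the same character by Theorem~\ref{large}(a). By the Brauer--Nesbitt theorem~\cite[\S15.2]{ser}, their reductions modulo $p$ have the same composition factors. So $\iota\SR_{n,k}(K)$ has the same Hilbert series as $\iota M/\spn{\bff}\iota M$.

The module $\iota M$ is a graded direct summand of a free $K[\bff]$-module and so is free. This proves the first statement, and shows that the dimension in question is $\rk\iota M$. Let $L=K(a_1,\ldots,a_k)$ with the $a_r$ indeterminates, and let $\Phi$ be the set of all surjections. Then $\ev_\Phi$ induces an equivariant isomorphism $M\otimes_{K[\bff]}L\to L^\Phi$. Applying $\iota$ gives the second statement.
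\end{proof}

To contradict this lemma, we will map $M$ to points at which most of the $e_r$ vanish because the multiplicities of the coordinates are divisible by a power of $p$.

\subsection{Two blocks}

\begin{prop}\label{two}
Suppose $p\nmid n$. Let $Q$ be a power of $p$ and let $w$ be a multiple of $Q$ with
$$
0<w<n\qquad\text{and}\qquad |2w-n|\le Q-2.
$$
Then $\SR_{n,2}(\bbZ)$ has $p$-torsion.
\end{prop}

\begin{proof}
Let $k=2$, $j=\min\{w,n-w\}$, and $\lambda=(n-j,j)$. The two parts of $\lambda$ are different since $p\mid w$ and $p\nmid n$. So $\lambda$ is $p$-regular, and $D^\lambda$ is not trivial since $j\ge1$.

We first compute $\Hilb(\iota M;q)$. Consider the ring
$$
V=K[\bx,f_1,f_2]/\spn{x_i^2-f_1x_i+f_2\ :\ i\in[n]},
$$
which is free over $K[f_1,f_2]$ on the squarefree monomials $x_T$. Over $V$, every $\omega_r$ is a linear combination of $\omega_0$ and $\omega_1$. So $c$ induces an equivariant map $M\to V$ raising degrees by one. This map is injective, since evaluation at all surjections with $a_1,a_2$ indeterminates is injective by Lemma~\ref{test} and factors through it. Its image is the $K[\bx]$-span of the differences $x_i-x_l$. That span is an ideal of $V$ because
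$$
f_1(x_i-x_l)=(x_i+x_l)(x_i-x_l)\qquad\text{and}\qquad f_2=x_i(f_1-x_i).
$$
The group $\fS_n$ acts trivially on the quotient by this ideal, so $c$ maps $\iota M$ onto $\iota V$. The monomials $x_T$ with $\#T=s$ span a permutation module which contains $D^\lambda$ only if $j\le s\le n-j$. We conclude that $\iota M$ is zero in degrees less than $j-1$. Furthermore, if there is no $p$-torsion then Lemma~\ref{brauer} shows that
\begin{equation}\label{top}
\iota\SR_{n,2}(K)\text{ is zero in all degrees $\ge n-j$.}
\end{equation}

Now take $(a_1,a_2)=(a,0)$ with $a$ an indeterminate, and let $\Phi$ consist of the surjections with $\#\phi^{-1}(1)=w$. Put $N=\ev_\Phi(\iota M)$, graded as a quotient of $\iota M$. Then $f_1$ acts on $N$ as multiplication by $a$, which is injective. Also $N\ne0$ by Lemma~\ref{ev}, because $K^\Phi\cong P^\lambda$.

The polynomial $e_r$ acts on $N$ as $\binom wra^r$, and $\binom wr=0$ in $K$ for $0<r<Q$. So $N/a^QN$ is a quotient of $\iota\SR_{n,2}(K)$. If $y$ is a nonzero homogeneous element of $N$ of least degree, then $a^{Q-1}y\notin a^QN$. This element has degree at least
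$$
(j-1)+(Q-1)\ge j+(n-2j)=n-j,
$$
which contradicts~\eqref{top}.
\end{proof}

\begin{exa}
Taking $n=5$ and $p=Q=w=3$ shows that $\SR_5(\bbZ)$ has $3$-torsion. This is the first torsion at a prime which does not divide $n$.
\end{exa}

\subsection{Nearly equal blocks}

The previous result does not apply to $(n,p)=(8,3)$, for example. For such pairs we use more blocks and count composition factors instead of locating them.

\begin{prop}\label{many}
Let $n=kQ\pm1$, where $Q>1$ is a power of $p$ and $3\le k\le p$. Then $\SR_{n,k}(\bbZ)$ has $p$-torsion.
\end{prop}

\begin{proof}
Let $\lambda$ have $k-1$ parts equal to $Q$ and one part equal to $Q\pm1$. It is $p$-regular since $k-1<p$. Its parts differ by at most one, so it is the minimum in dominance order among the partitions of $n$ with $k$ parts. Exactly $k$ compositions rearrange to $\lambda$. So if there is no $p$-torsion, then Lemma~\ref{brauer} gives $\dim\iota\SR_{n,k}(K)=k$.

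Let $a_1,\ldots,a_{k-1}$ be indeterminates and $a_k=0$. Let $\Phi$ consist of the surjections with $\#\phi^{-1}(r)=Q$ for all $r<k$. As before, $N=\ev_\Phi(\iota M)$ is nonzero. It is a finitely generated, graded, torsion-free module over $B=K[f_1,\ldots,f_{k-1}]$. The polynomial $\sum_re_rt^r$ acts on it as
$$
\prod_{r<k}(1+a_rt)^Q=1+f_1^Qt^Q+\cdots+f_{k-1}^Qt^{(k-1)Q}.
$$
Thus $N/IN$ is a quotient of $\iota\SR_{n,k}(K)$, where $I=\spn{f_1^Q,\ldots,f_{k-1}^Q}$ is a parameter ideal of $B$. The length of a module modulo a parameter ideal is at least the corresponding multiplicity, which here is $\rk N\cdot\dim B/I$; see~\cite[Chapter 4]{BH}. Therefore
$$
\dim\iota\SR_{n,k}(K)\ge Q^{k-1}\ge3^{k-1}>k,
$$
a contradiction.
\end{proof}

\begin{thm}\label{exist}
If $p\le n$, $p\ne n-1$, and $(n,p)\ne(5,2)$, then $\SR_n(\bbZ)$ has $p$-torsion.
\end{thm}

\begin{proof}
By Theorem~\ref{basis} and~\eqref{efg} we have $M_{n,1}\cong\bbZ[f_1]$, with every $x_i$ acting as $f_1$. So the degree one part of $\SR_{n,1}(\bbZ)$ is $\bbZ/n\bbZ$, and we are done if $p\mid n$. Otherwise $n\ge p+2$. Let $Q\ge p$ be the largest power of $p$ which is at most $n-2$, so that
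\begin{equation}\label{range}
Q+2\le n\le pQ+1.
\end{equation}

If $p=2$, then $n\ge7$ and $Q\ge4$. Thus $|2Q-n|\le Q-2$, and Proposition~\ref{two} applies with $w=Q$.

If $p$ is odd, choose a multiple $w$ of $Q$ with $|2w-n|\le Q$. Equality is impossible since $p\nmid n$. If $|2w-n|\le Q-2$, then $0<w<n$ by~\eqref{range} and Proposition~\ref{two} applies. In the remaining case $|2w-n|=Q-1$, so $n=kQ\pm1$ with $k$ odd. Now~\eqref{range} forces $3\le k\le p$, and Proposition~\ref{many} applies.
\end{proof}

\section{The exceptional primes}\label{good}

It remains to prove~\eqref{RW} for $p=n-1$ and for $(n,p)=(5,2)$. By the remarks before Corollary~\ref{tors}, it is enough to show that
\begin{equation}\label{goal}
\dim\SR_{n,k}(K)\le S^o(n,k)\qquad\text{for $1\le k\le n$.}
\end{equation}
We will do this by cutting the module into two free pieces and using a different system of parameters on each.

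\subsection{Splitting by the multiplicity of zero}

For $1\le k\le n$ put $B=\bbZ[f_1,\ldots,f_{k-1}]$ and $g=g_{n-k}$, so that $g\theta_T=x_T\theta_T$.

\begin{defn}
Let
$$
\Mb=M_{n,k}/f_kM_{n,k},\qquad W=g\Mb,\qquad\text{and}\qquad Y=Y_{n,k}=\Mb/W.
$$
On $\Mb$ we have $F(t)=tF^*(t)$, where $F^*\in B[t]$ is monic of degree $k-1$. Let $y(n,k)$ be the number of surjections $\phi:[n]\to[k]$ with $\#\phi^{-1}(k)\ge2$.
\end{defn}

In this section, evaluations are taken with $a_1,\ldots,a_{k-1}$ indeterminates and $a_k=0$. They factor through $\Mb$, which is free over $B$ of rank $S^o(n,k)$. By Lemma~\ref{test}, evaluation at all surjections is injective on $\Mb$. By Lemma~\ref{ev}, the scalar by which $g$ acts under $\ev_\phi$ is zero exactly when $\#\phi^{-1}(k)\ge2$. The same statements hold over $K$.

\begin{lem}\label{Y}
The module $Y_{n,k}$ is free over $B$ of rank $y(n,k)$.
\end{lem}

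\begin{proof}
The $\ev_\phi$ with $\#\phi^{-1}(k)\ge2$ factor through $Y$. So by Lemmas~\ref{ev} and~\ref{test} it suffices to generate $Y$ by $y(n,k)$ elements. If $k=n$, then $g=1$ and $Y=0$. Let $k<n$ and use induction on $n$. We treat $Y/x_nY$ and $x_nY$ separately.

In $Y/x_nY$ we use $\omega_0$ to eliminate $\theta_n$, and we note that $\omega_j$ involves only the indices in $[n-1]$ when $j\ge1$. For $E\subseteq[n-1]$, let $N_E$ be the $\bbZ[\bx]$-submodule generated by the elements
$$
x_U\,\theta_U\,\theta_{[n-1]-E}\qquad\text{with $U\subseteq E$ and $\#U=\#E-k+1$.}
$$
The $N_E$ with $\#E=k-1$ generate $Y/x_nY$. We have $N_{[n-1]}=0$ since $gY=0$, and $x_iN_E\subseteq N_{E\cup\{i\}}$ for $i\in[n-1]-E$.

Take a copy of $M_{\#E,k-1}$ in the variables indexed by $E$. Substitute $x_i\theta_i$ for each $\theta_i$ and multiply on the right by $\theta_{[n-1]-E}$. This sends multiples of $\omega_j$ to multiples of $\omega_{j+1}$, so it defines a map $M_{\#E,k-1}\to N_E$. The map commutes with $f_1,\ldots,f_{k-1}$ because $x_n=0$, and it is onto modulo the $N_{E'}$ with $\#E'>\#E$. By Theorem~\ref{basis}, $Y/x_nY$ is therefore generated over $B$ by
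$$
\sum_{E\subsetneq[n-1]}S^o(\#E,k-1)
$$
elements. This is the number of surjections counted by $y(n,k)$ which have $\phi(n)=k$, the set $E$ being the complement of $\phi^{-1}(k)$.

If $k=1$, then $x_n$ acts as $f_1=0$ and we are done. Otherwise, let $Y'\subseteq x_nY$ be generated by the $x_n\theta_T$ with $n\in T$. The surjection $M_{n-1,k}[x_n]\to Y'$ given by $\eta\mapsto x_n\eta\,\theta_n$ kills the multiples of $f_k$, the elements $x_U\theta_U$, and the multiples of $F^*(x_n)$. So $Y'$ is a quotient of $Y_{n-1,k}[x_n]/\spn{F^*(x_n)}$ and needs at most $(k-1)\,y(n-1,k)$ generators.

Similarly, multiplication by $x_n$ induces a surjection $M_{n-1,k-1}[x_n]\to x_nY/Y'$. It kills $x_T\theta_T$ and $x_{[n-1]-T}\theta_T$ for $T\subseteq[n-1]$, and so factors through $Y_{n-1,k-1}[x_n]$. As in the proof of Theorem~\ref{basis}, the operators $\tilde f_j$ are polynomials in the $f_j$ and $x_n$. Since $F^*(x_n)$ kills $x_nY$, we need at most $(k-1)\,y(n-1,k-1)$ generators for $x_nY/Y'$. The last two bounds add up to the number of surjections counted by $y(n,k)$ which have $\phi(n)\ne k$.
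\end{proof}

Because $Y$ is free, the sequence $0\to W\to\Mb\to Y\to0$ splits over $B$. So it stays exact after tensoring with $K$, which we do from now on. Then $W$ and $Y$ are free over $K[f_1,\ldots,f_{k-1}]$ and their ranks add up to $S^o(n,k)$. By~\eqref{efg} and~\eqref{lin}, on $\Mb$ we have
\begin{equation}\label{onMb}
e_n=0,\qquad e_{n-1}=f_{k-1}\,g,\qquad \pi_j\in\spn{\pi_1,\ldots,\pi_{k-1}}\ \text{ for all $j\ge1$,}
\end{equation}
where the ideal is taken in the image of $A$.

\begin{lem}\label{split}
Suppose $p\nmid n$. Then $\SR_{n,k}(K)=\Mb/\spn{\bfe}\Mb$. In particular~\eqref{goal} holds for $k=1$. For $k\ge2$,
$$
\dim\SR_{n,k}(K)\le\dim Y/\spn{\bfe}Y+\dim W/\spn{\bfe,f_{k-1}}W.
$$
\end{lem}

\begin{proof}
The case $j=0$ of~\eqref{lin} shows that $nf_kM\subseteq\spn{\bfe}M$, which gives the first statement. For $k=1$ we have $\dim\Mb=1$. The inequality holds because $\spn{\bfe}\Mb$ contains both $\spn{\bfe}W$ and $e_{n-1}\Mb=f_{k-1}W$.
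\end{proof}

\subsection{The prime $n-1$}

\begin{thm}\label{n-1}
If $K$ has characteristic $p=n-1>0$, then~\eqref{RW} holds.
\end{thm}

\begin{proof}
By Lemma~\ref{split} we may assume $k\ge2$. The integers $1,\ldots,n-2$ are nonzero in $K$. So~\eqref{newton} and~\eqref{onMb} show that, on $\Mb$,
\begin{equation}\label{ideal}
\spn{\bfe}=\spn{\pi_1,\ldots,\pi_{k-1},\ f_{k-1}\,g}.
\end{equation}
Since $g$ kills $Y$, we get $\spn{\bfe}Y=\spn{\pi_1,\ldots,\pi_{k-1}}Y$. Thus $\dim Y/\spn{\bfe}Y=\rk Y$ by Lemma~\ref{CM}.

An element of $W$ is determined by its evaluations at the surjections with $\#\phi^{-1}(k)=1$. At such a point exactly one $x_i$ is zero and all the others are roots of $F^*$. So $\sum_iF^*(x_i)=F^*(0)$ on $W$, that is,
$$
\pi_{k-1}-f_1\pi_{k-2}+\cdots+(-1)^{k-2}f_{k-2}\pi_1+(-1)^{k-1}(n-1)f_{k-1}=0.
$$
Together with~\eqref{ideal} this gives
$$
\spn{\bfe,f_{k-1}}W=\spn{\pi_1,\ldots,\pi_{k-2},\ f_{k-1}}W.
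$$
The elements on the right have degrees $1,\ldots,k-1$. So the quotient of $W$ by this submodule has dimension $\rk W$, again by Lemma~\ref{CM}. Now Lemma~\ref{split} gives~\eqref{goal}.
\end{proof}

\subsection{Five variables in characteristic two}

For the last case we need one more estimate, which is valid over any field.

\begin{lem}\label{hook}
For $0\le r<n$, the part of $\theta$-degree $r$ of $\SR_n(K)/\spn{x_1\theta_1,\ldots,x_n\theta_n}$ has dimension at most $n!/(r+1)!$.
\end{lem}

\begin{proof}
Call this space $Z_{n,r}$. For $r=0$ it is the coinvariant algebra, so let $r\ge1$ and use induction on $n$. Since $x_n\theta_n=0$, the multiples of $\theta_n$ form a quotient of $Z_{n-1,r-1}$.

Let $Z'$ be the quotient of $Z_{n,r}$ by these multiples, and let $T\subseteq[n-1]$ have $r$ elements. Using $\omega_0$ to rewrite one factor of $\theta_T$ expresses it in $Z'$ as a sum of terms, each divisible by some $\theta_i$ with $i\in[n-1]-T$. Hence
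$$
e_{n-1-r}(x_1,\ldots,x_{n-1})\,\theta_T=x_{[n-1]-T}\,\theta_T=0.
$$
But $e_m(x_1,\ldots,x_{n-1})\equiv(-x_n)^m$ modulo $\spn{\bfe}$, so $x_n^{n-1-r}$ kills $Z'$. Also $Z'/x_nZ'$ is a quotient of $Z_{n-1,r}$. Therefore
$$
\dim Z_{n,r}\le\frac{(n-1)!}{r!}+(n-1-r)\frac{(n-1)!}{(r+1)!}=\frac{n!}{(r+1)!}.\qedhere
$$
\end{proof}

\begin{thm}\label{52}
Equation~\eqref{RW} holds for $n=5$ and $K=\bbF_2$.
\end{thm}

\begin{proof}
We verify~\eqref{goal}. The case $k=1$ is in Lemma~\ref{split}. For $k=4,5$, equations~\eqref{lin} and~\eqref{newton} give $\spn{\bfe}M=\spn{e_1,\ldots,e_k}M$, and Lemma~\ref{CM} applies.

\smallskip
{\em The case $k=2$.} Here $S^o[5,2]=4+10q+10q^2+5q^3+q^4$. For $s\ge1$, let $C_s$ be the space of functions $\bbF_2^5\to\bbF_2$ of polynomial degree at most $s$ which vanish at $(0,\ldots,0)$ and $(1,\ldots,1)$. Put $C_s=0$ for $s\le0$. Identify the other $30$ vectors with the surjections, using the indicator vector of $\phi^{-1}(1)$. Evaluation followed by division by $a_1^s$ embeds the degree $s-1$ part of $\Mb$ in $C_s$. The dimensions agree, so this is an isomorphism. Under it, $e_j$ acts as multiplication by the function $e_j$.

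The following table gives the dimension of $C_s$ and of its restrictions to three sets of vectors.
$$
\begin{array}{l|ccccc}
s&1&2&3&4&\ge5\\ \hline
\dim C_s&4&14&24&29&30\\
\text{odd weight}&4&10&14&15&15\\
\text{weight }2&4&10&10&10&10\\
\text{weight }4&4&5&5&5&5
\end{array}
$$
Indeed, the vectors of odd weight form an affine space of dimension $4$. Every function of degree at most $s$ on it which vanishes at $(1,\ldots,1)$ extends to an element of $C_s$, since the value at the origin can be corrected by adding $1+e_1$. The vectors of weight $2$ span the kernel of $e_1$, as do those of weight $4$. Since $e_1\notin C_1$, both restrictions are injective on $C_1$. Finally, $x_ix_j+e_1\in C_2$. On weight $2$ these functions are the indicators of single vectors. On weight $4$ they have support of odd size, whereas the restrictions from $C_1$ have support of even size.

The part of $\spn{\bfe}\Mb$ lying in $C_s$ contains $e_1C_{s-1}+e_2C_{s-2}+e_4C_{s-4}$. The function $e_1$ is the indicator of odd weight. On vectors of even weight, $e_2$ and $e_4$ are the indicators of weights $2$ and $4$. So for $s=2,3,4,5$ and $s\ge6$, this part has dimension at least
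$$
4,\qquad 10+4,\qquad 14+10,\qquad 15+10+4,\qquad 15+10+5,
$$
respectively. In each case this is $\dim C_{s-1}$. Hence
$$
\dim\SR_{5,2}(K)\le\sum_{s\ge1}(\dim C_s-\dim C_{s-1})=30=S^o(5,2).
$$

\smallskip
{\em The case $k=3$.} Here $S^o(5,3)=150$, $\rk W=5\cdot S^o(4,2)=70$, and $\rk Y=80$. By~\eqref{newton} and~\eqref{onMb} we have $\spn{\bfe}Y=\spn{e_1,e_2}Y$, so $\dim Y/\spn{\bfe}Y=80$ by Lemma~\ref{CM}. By Lemma~\ref{split}, it remains to show that
\begin{equation}\label{seventy}
\dim W/\spn{e_1,e_2,f_2}W\le70.
\end{equation}
The module $W$ is generated over $K[\bx]$ by the $\delta_T=x_T\theta_T$ with $\#T=2$. Since $x_iF^*(x_i)=0$ on $\Mb$,
\begin{equation}\label{quad}
(x_i^2+f_1x_i+f_2)\,\delta_T=0\qquad\text{for $i\in T$.}
\end{equation}

We claim that $W/g_1W$ is free of rank $40$ over $K[f_1,f_2]$. Let $X$ be the quotient of $\Mb/\spn{f_1,f_2,g_1}\Mb$ by the submodule generated by all $x_i^2\theta_T$ with $i\in T$. By~\eqref{quad}, multiplication by $g$ maps $X$ onto $W/\spn{f_1,f_2,g_1}W$. For $T=\{i,j\}$ we have $x_i\theta_T=x_j\theta_T$ in $X$, and we call this element $\alpha\theta_T$. This defines a $K[\bx]$-linear operator $\alpha$ on $X$. To see this, note that $\alpha$ multiplies the relation~\eqref{rel} for $U=\{l\}$ by $x_l$, and that each of the other defining relations of $X$ involves a single $\theta_T$. We have $\alpha^2=0$. All the $f_j$ and $g_j$ with $j\ge1$ vanish on $X/\alpha X$, and hence so do the $e_j$. Thus $X/\alpha X$ is a quotient of $Z_{5,2}$, and Lemma~\ref{hook} gives $\dim X\le2\cdot20$. So $W/g_1W$ is generated by $40$ elements.

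On the other hand, there are $40$ surjections whose fibers have sizes $(3,1,1)$ or $(1,3,1)$. Under their evaluations, $g_1$ acts as $2a_r=0$ and $g$ acts as $a_r^2\ne0$, where $r$ is $1$ or $2$. So these evaluations give a map $W/g_1W\to L^{40}$ whose image spans. Lemma~\ref{test} proves the claim. It follows that $g_1W$ is free of rank $30$.

Since $e_1=f_1+g_1$, the claim shows that $W/\spn{g_1,e_1,f_2}W$ has dimension $40$. For $T=\{i,j\}$, equation~\eqref{quad} gives
$$
g_2\delta_T=x_ix_j\delta_T=(x_ig_1+x_i^2)\delta_T=(x_ie_1+f_2)\delta_T.
$$
As $e_2=f_2+f_1g_1+g_2$, we obtain $f_1g_1\delta_T=(e_2+x_ie_1)\delta_T$. So the image of $g_1W$ in $W/\spn{e_1,e_2,f_2}W$ is killed by both $f_1$ and $f_2$, and has dimension at most $30$. This proves~\eqref{seventy}.
\end{proof}

The Hilbert series of $\SR_n(K)$ depends only on the characteristic of $K$. So Theorems~\ref{large}(a), \ref{exist}, \ref{n-1}, and~\ref{52} together prove Theorem~\ref{main} and Corollary~\ref{tors}.

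\section{Comments and open questions}\label{coq}

We finish with some problems which our results leave open.

\subsection{The size of the torsion}

Among the characteristics in which~\eqref{RW} fails, we have computed the Hilbert series only for $p=n$. The proof of Theorem~\ref{exist} suggests that in general the answer depends on the base $p$ digits of $n$. A natural first range is $p+2\le n<2p$. There, equations~\eqref{lin} and~\eqref{newton} show that $\spn{\bfe}M=\spn{e_1,\ldots,e_k,e_p}M$, so at most one element has to be added to a list of length $k$.

\subsection{Monomial bases}

The monomials of Theorem~\ref{basis} form a basis of $\SR_n(\bbQ)$ by~\cite{ACKMR}. By Theorem~\ref{main} there are too few of them to span in the characteristics of Corollary~\ref{tors}. In which of the other characteristics are they a basis? The proof of Theorem~\ref{n-1} suggests that for $p=n-1$ one should look for a basis adapted to the submodule $W$.

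\subsection{Free loop spaces}

The coinvariant algebra is the cohomology ring of the complete flag manifold, and its differential forms are closely related to the cohomology of the free loop space of that manifold. Burfitt and Grbi\'c~\cite{BG} have studied the latter over the integers in low rank. Are its torsion primes the ones in Corollary~\ref{tors}?

\subsection{Other reflection groups}

The super coinvariant algebras of type $B$ and of the wreath products~\cite{bha,BR} can also be defined over the integers. It would be interesting to know their torsion primes, and in particular whether the two exceptions found here persist.

\end{document}
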